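\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{The Classification of Measurably Sensitive Transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that a nonsingular transformation is measurably sensitive if
and only if almost every orbit enters one of finitely many cycles of
lightly mixing, finite measure-preserving pieces. No ergodicity,
recurrence, invertibility or invariant measure is assumed, and it is
enough to test the property on continuous maps of the Cantor set. The
classification extends to actions of every countable group with
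infinite FC-center, and fails for free groups and for some polycyclic
groups.
\end{abstract}

\maketitle

\section{Introduction}

Sensitive dependence on initial conditions \cite{Guckenheimer} says
that a map expands every small ball to a definite size at some time.
The strong form of \cite{ABC} asks for this at all late times: a map
$T$ of a metric space $(X,d)$ is \textbf{strongly sensitive} if there
is a $\delta>0$ such that for each $x\in X$ and $\varepsilon>0$, and
all but finitely many $n$, some $y\in B_\varepsilon(x)$ has
$d(T^nx,T^ny)>\delta$. James, Koberda, Lindsey, Silva and Speh
\cite{JKLSS} turned this into an isomorphism invariant, measurable
sensitivity, by requiring a positive measure set of such $y$ in every
metric realization of the system. (We use the terminology and
numbering of their arXiv version. The published version calls the
property strong measurable sensitivity.) They proved that light mixing
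is sufficient for it. Their main result is a necessary condition: if
$T$ is ergodic, finite measure-preserving and measurably sensitive,
then some power $T^n$ splits into $n$ lightly mixing pieces. They also
excluded ergodic infinite measure-preserving transformations. For
other ergodic nonsingular transformations they obtained only weakly
mixing pieces.

Later work has concerned notions that require separation only at some
times. Conservative ergodic systems that fail the weak form of
measurable sensitivity are classified in \cite{GIILS}, this is
extended to semigroups in \cite{BSSSSW}, and a Li--Yorke version is
studied in \cite{HMS}. We know of no later improvement of the results
above on the strong form.

In Section~\ref{S:2} we show that measurable sensitivity is equivalent
to the positivity of a single number $\tau(T)$, and that when it fails,
it already fails for a continuous model on the Cantor set. In
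Section~\ref{S:3} we show that it forces a finite invariant measure
whose support absorbs almost every orbit. Section~\ref{S:4} contains
the main result, Theorem~\ref{t:main}: \emph{an arbitrary nonsingular
transformation is measurably sensitive if and only if almost every
orbit enters a set on which the transformation preserves an equivalent
probability measure and permutes finitely many pieces, with a lightly
mixing return map on each}. This removes both hypotheses from the main
theorem of \cite{JKLSS}, supplies its converse, and shows that no type
III transformation is measurably sensitive. In the final section we ask
whether the classification holds for all countable groups. It holds
when the FC-center is infinite, and so for all infinite abelian groups
and all infinite finitely generated nilpotent groups, but it is false
in general.

Two ideas are taken from \cite[Section 4]{JKLSS}: shrinking a set by
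intersecting it with a weakly mixing translate, and collapsing small
sets to a point. The invariant measure is found by classical arguments
\cite{HK,HI,Krengel}. The form of the answer resembles the asymptotic
periodicity of Markov operators in \cite{LLY}, which we do not use.

In what follows, $X$ is a standard Borel space with a nonzero,
non-atomic, $\sigma$-finite measure $\mu$. A Borel map $T:X\to X$ is
\textbf{nonsingular} if preimages of null sets are null; this includes
the convention in which $\mu\circ T^{-1}$ is equivalent to $\mu$. The
letter $\Gamma$ denotes either $\mathbb N=\{0,1,2,\dots\}$ or a
countably infinite group. It is written multiplicatively, with identity
$e$, and $g\to\infty$ means that $g$ leaves every finite set. An
\textbf{action} is a family of nonsingular maps $T_g$, $g\in\Gamma$,
with $T_e=\mathrm{id}$ and $T_{gh}=T_gT_h$. A single transformation is
the case $\Gamma=\mathbb N$, $T_n=T^n$. An isomorphism is a
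bimeasurable equivariant bijection, preserving null sets, between
conull sets that the actions map into themselves. Only the class of
$\mu$ will matter, so we normalize $\mu(X)=1$. Relations between
measurable sets are understood modulo null sets. A metric is
\textbf{good} if each nonempty open set is measurable (for the
completed measure) and has positive measure.

\begin{definition}[\cite{JKLSS}]
An action is \textbf{measurably sensitive} if for each isomorphic
action $(Y,\nu,S)$ and each good metric $d$ on $Y$ there is a
$\delta>0$ with the following property. For every $x\in Y$ and
$\varepsilon>0$,
\[\nu\{y\in B_\varepsilon(x): d(S_gx,S_gy)>\delta\}>0\]
for all but finitely many $g\in\Gamma$.
\end{definition}

A \textbf{Cantor model} is an isomorphic action $(Y,\nu,S)$ in which
$Y$ is a Cantor set, $\nu$ has full support and every $S_g$ is
continuous. Strong sensitivity of $S$ is defined as above, with $g$ in
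place of $n$. By compactness it does not depend on the compatible
metric.

\begin{definition}
A measurable set $E$ is a \textbf{trap} if there is a set $A$ of
positive measure such that $A\subset T_g^{-1}E$ for infinitely many
$g\in\Gamma$. We call $A$ a \textbf{witness} for $E$, and put
\[\tau(T)=\inf\{\mu(E): E\text{ is a trap}\}.\]
\end{definition}

By absolute continuity, the condition $\tau(T)>0$ is unchanged when
$\mu$ is replaced by an equivalent probability measure. It is
therefore an isomorphism invariant.

An action preserving a probability measure $\nu$ is \textbf{lightly
mixing} if $\liminf_{g\to\infty}\nu(A\cap T_g^{-1}B)>0$ whenever
$\nu(A),\nu(B)>0$.

\begin{definition}
An action is \textbf{virtually lightly mixing} if it preserves an
equivalent probability measure, and there is a finite partition into
\textbf{pieces} $X_1,\dots,X_r$ of positive measure such that each
$T_g^{-1}$ permutes the pieces, and
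\[\Gamma_0=\{g\in\Gamma: T_g^{-1}X_i=X_i\text{ for all }i\}\]
is lightly mixing on each piece.
\end{definition}

Here $\Gamma_0$ is $p\mathbb N$ for some $p\ge1$, or a normal subgroup
of finite index.

\begin{example}
For an irrational rotation every arc is a trap, so $\tau=0$. For the
product of a mixing transformation with a rotation on $r$ points, the
traps are the sets containing one of the $r$ levels, so $\tau=1/r$.
\end{example}

\section{Traps and Measurable Sensitivity}\label{S:2}

The results of this section hold for every $\Gamma$. We start with a
standard observation (compare \cite[Lemma 4.1]{JKLSS} and the
discussion of sweeping out in \cite{Adams}).

\begin{lemma}\label{l:liminf}
A set $E$ is a trap if and only if
$\liminf_{g\to\infty}\mu(A\setminus T_g^{-1}E)=0$ for some $A$ of
positive measure. In particular, a probability-preserving action is
lightly mixing if and only if every trap is conull, that is,
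$\tau=1$.
\end{lemma}

\begin{proof}
If the lower limit is zero, choose distinct $g_1,g_2,\dots$ with
$\mu(A\setminus T_{g_k}^{-1}E)<2^{-k-1}\mu(A)$. Then
$A\cap\bigcap_kT_{g_k}^{-1}E$ has positive measure and is a witness.
The converse is immediate. For the last assertion take
$B=X\setminus E$ in the definition of light mixing.
\end{proof}

\begin{proposition}\label{p:suff}
If $\tau(T)>0$, then $T$ is measurably sensitive.
\end{proposition}

\begin{proof}
As the hypothesis is an isomorphism invariant, it is enough to
consider a good metric $d$ on $X$ itself. Write $\tau=\tau(T)$. A
disjoint family of open balls is countable, so $d$ is separable and
hence measurable on $X\times X$. For every $z\in X$ the closed ball
$\overline B_{3\delta}(z)$ satisfies
\[\mu(\overline B_{3\delta}(z))^2\le
(\mu\times\mu)\{(x,y):d(x,y)\le6\delta\}.\]
The right side tends to $0$ with $\delta$, because $\mu$ is
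non-atomic. Fix $\delta>0$ so that all closed balls of radius
$3\delta$ have measure less than $\tau$. By separability there is a
finite union $K=\bigcup_{i=1}^mB_\delta(z_i)$ with $\mu(K)>1-\tau$.

Suppose that $\delta$ fails for some $x$ and $\varepsilon$. Then
$B_\varepsilon(x)\subset T_g^{-1}\overline B_\delta(T_gx)$ for
infinitely many $g$. The ball $\overline B_\delta(T_gx)$ either lies
in $X\setminus K$, or meets some $B_\delta(z_i)$ and so lies in
$\overline B_{3\delta}(z_i)$. One of these $m+1$ sets occurs for
infinitely many $g$, and is therefore a trap. This is impossible, since
each has measure less than $\tau$.
\end{proof}

For the converse we need traps that stay small for several steps. A
noninvertible map may send a small set onto the whole space, so for
$\Gamma=\mathbb N$ we move the trap backwards.

\begin{lemma}\label{l:window}
Suppose that $\tau(T)=0$. For every finite nonempty $F\subset\Gamma$
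and $\eta>0$ there are sets $E$ and $A$ with $\mu(E)<\eta$ and
$\mu(A)>0$, and an infinite set $\Lambda\subset\Gamma$, such that
$A\subset T_{\gamma g}^{-1}E$ for all $\gamma\in F$ and
$g\in\Lambda$.
\end{lemma}

\begin{proof}
Let $E_0$ be a trap, with $\mu(A)>0$ and $A\subset T_g^{-1}E_0$ for
all $g$ in an infinite set $\Lambda_0$. If $\Gamma$ is a group, take
$E=\bigcup_{\gamma\in F}T_\gamma E_0$ and $\Lambda=\Lambda_0$. If
$\Gamma=\mathbb N$, let $k=\max F$ and take
\[E=\bigcup_{j=0}^kT^{-j}E_0,\qquad
\Lambda=\{n-k:n\in\Lambda_0,\ n\ge k\}.\]
In both cases the required inclusions hold. By absolute continuity,
$\mu(E)<\eta$ once $\mu(E_0)$ is small enough.
\end{proof}

\begin{proposition}\label{p:model}
If $\tau(T)=0$, then $T$ has a Cantor model that is not strongly
sensitive.
\end{proposition}

\begin{proof}
Let $F_1\subset F_2\subset\cdots$ be finite nonempty sets with union
$\Gamma$. Apply Lemma~\ref{l:window} to $F_1,F_2,\dots$ in turn to
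obtain $E_k$, $A_k$ and $\Lambda_k$ with
\[\mu(E_k)<2^{-k}\min\{1,\mu(A_1),\dots,\mu(A_{k-1})\}.\]
The sets $R_j=\bigcup_{k>j}E_k$ decrease and satisfy
$\mu(R_j)\le2^{-j}\mu(A_j)$. Let $B_1,B_2,\dots$ be Borel sets that
separate the points of $X$, each listed infinitely often. Let
$K=\prod_{j\ge1}\{0,1\}^2$, and define $\varphi:X\to K$ by
\[\varphi(x)_j=\bigl(1_{A_j\setminus R_j}(x),\,
1_{B_j\setminus R_j}(x)\bigr).\]
Two distinct points outside the null set $\bigcap_jR_j$ lie outside
$R_j$ for all large $j$, and some such $B_j$ separates them. So
$\varphi$ is injective on a conull set. Moreover,
\begin{equation}\label{e:zero}
\varphi(x)_j=(0,0)\quad\text{whenever }x\in E_k\text{ and }j<k.
\end{equation}

Define $\Phi:X\to K^\Gamma$ by $\Phi(x)(\gamma)=\varphi(T_\gamma x)$,
and let $\Gamma$ act continuously on $K^\Gamma$ by
$(S_gy)(\gamma)=y(\gamma g)$. Then $\Phi T_g=S_g\Phi$. Let
$\nu=\mu\circ\Phi^{-1}$ and let $Y$ be the support of $\nu$. Since
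$S_g$ is continuous and $\nu\circ S_g^{-1}\ll\nu$, we have
$S_gY\subset Y$. The Borel map $\Phi$ is injective on a conull set,
which we may shrink so that it is mapped into $Y$ by $\Phi$ and into
itself by the action. Thus $\Phi$ is an isomorphism onto $(Y,\nu,S)$.
As $\nu$ is non-atomic, $Y$ has no isolated points and is a Cantor
set.

Consider the clopen sets
\begin{align*}
U_k&=\{y\in Y:\text{the first entry of }y(e)_k\text{ is }1\},\\
V_k&=\{y\in Y:y(\gamma)_j=(0,0)\text{ for all }\gamma\in F_k
\text{ and }j<k\}.
\end{align*}
We have $\nu(U_k)=\mu(A_k\setminus R_k)>0$, and the diameter of $V_k$
tends to $0$. Let $g\in\Lambda_k$. Almost every $x\in A_k$ has
$T_{\gamma g}x\in E_k$ for all $\gamma\in F_k$, and so
$S_g\Phi(x)\in V_k$ by \eqref{e:zero}. The open set
$U_k\setminus S_g^{-1}V_k$ is therefore null, and hence empty. So
every point of the nonempty open set $U_k$ is mapped into $V_k$ by
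$S_g$, for infinitely many $g$. As $k$ is arbitrary, $S$ is not
strongly sensitive.
\end{proof}

If $T$ is a single invertible transformation, the model can be taken
to be a homeomorphism. For this, use $K^{\mathbb Z}$ and
$F_k=\{-k,\dots,k\}$, and take $E=\bigcup_{|j|\le k}T^jE_0$ and
$\Lambda=\Lambda_0$ in Lemma~\ref{l:window}.

\begin{theorem}\label{t:criterion}
An action $T$ is measurably sensitive if and only if all of its Cantor
models are strongly sensitive, and this holds if and only if
$\tau(T)>0$.
\end{theorem}

\begin{proof}
A compatible metric on a Cantor model is good, so the first condition
implies the second. The second implies the third by
Proposition~\ref{p:model}, and the third implies the first by
Proposition~\ref{p:suff}.
\end{proof}

\section{Measurable Sensitivity and Invariant Measures}\label{S:3}

We next show that an action without small traps has a finite invariant
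measure. The following lemma is a form of the classical theorem on
weakly wandering sets \cite{HK,HI}; see also
\cite[Section 3.4]{Krengel}. We prove the version that we need.

\begin{lemma}\label{l:acim}
If $T$ has no invariant probability measure $\nu\ll\mu$, then
$\tau(T)=0$.
\end{lemma}

\begin{proof}
It is enough to find sets $E_k$ and distinct $g_k\in\Gamma$ with
\begin{equation}\label{e:singular}
\mu(E_k)\to0\quad\text{and}\quad\mu(T_{g_k}^{-1}E_k)\to1.
\end{equation}
Indeed, we may then assume that $\sum_k\mu(E_k)<\infty$. Each of the
sets $\bigcup_{k\ge l}E_k$ is a trap by Lemma~\ref{l:liminf} with
$A=X$, and their measures tend to $0$.

First let $\Gamma=\mathbb N$, and let $m(B)$ be a fixed Banach limit
of the sequence $\mu(T^{-n}B)$. Then $m$ is finitely additive and
invariant, and it vanishes on null sets. By \cite{YH} there is a
largest countably additive measure $m_c\le m$. The measure
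$m_c\circ T^{-1}$ is also at most $m$, so $m_c\circ T^{-1}\le m_c$.
The total masses agree, so $m_c$ is invariant. Since $m_c\ll\mu$, the
hypothesis gives $m_c=0$. Now
\[(m\wedge\mu)(B)=\inf_{E\subset B}\bigl(\mu(E)+m(B\setminus E)\bigr)\]
is finitely additive and at most $\mu$, so it is countably additive.
It is also at most $m$, so it vanishes. Hence there are sets $E_k$
with $\mu(E_k)<1/k$ and
\[\liminf_{n\to\infty}\mu(T^{-n}(X\setminus E_k))
\le m(X\setminus E_k)<1/k.\]
This gives \eqref{e:singular}.

Now let $\Gamma$ be a group, and put
$h_g=(d(\mu\circ T_g^{-1})/d\mu)^{1/2}$. The operators
$U_gf=h_g\cdot(f\circ T_g^{-1})$ form a unitary representation on
$L^2(\mu)$, with $U_g1=h_g$. The element $\xi$ of least norm in the
closed convex hull of the $h_g$ is fixed by every $U_g$. So
$\xi^2\,d\mu$ is a finite invariant measure, and $\xi=0$. It follows
that $\inf_g\int h_g\,d\mu=0$. Each of these integrals is positive, so
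$\int h_{g_k}\,d\mu\to0$ along a sequence of distinct elements. For
$E_k=\{h_{g_k}>1\}$ we have $\mu(E_k)\le\int h_{g_k}\,d\mu$ and
\[\mu(T_{g_k}^{-1}(X\setminus E_k))
=\int_{\{h_{g_k}\le1\}}h_{g_k}^2\,d\mu\le\int h_{g_k}\,d\mu,\]
which again gives \eqref{e:singular}.
\end{proof}

Call a set $C$ \textbf{absorbing} if $C\subset T_g^{-1}C$ for all $g$
and $\bigcup_gT_g^{-1}C=X$. After removing a null set, we may restrict
the action to $C$. If $\Gamma$ is a group, then $X$ is the only
absorbing set.

\begin{proposition}\label{p:core}
If $\tau(T)>0$, then there are an absorbing set $C$ and an invariant
probability measure equivalent to $\mu|_C$.
\end{proposition}

\begin{proof}
By Lemma~\ref{l:acim} there are invariant probability measures
$\nu\ll\mu$. They are closed under countable convex combinations, so
we can choose one for which $C=\{d\nu/d\mu>0\}$ has the largest
possible $\mu$-measure. From $\nu(T_g^{-1}C)=1$ we get
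$C\subset T_g^{-1}C$. The set $Y=X\setminus\bigcup_gT_g^{-1}C$ is
disjoint from $C$ and is mapped into itself by the action. Suppose
that $\mu(Y)>0$. A trap for the restriction to $Y$ is a trap for $T$,
so the restriction has $\tau>0$. By Lemma~\ref{l:acim}, $Y$ carries an
absolutely continuous invariant probability measure. Averaging it with
$\nu$ contradicts the choice of $\nu$.
\end{proof}

\section{Measurable Sensitivity for Nonsingular Transformations}
\label{S:4}

We now locate the pieces. For an action preserving $\mu$, a function
$f\in L^2(\mu)$ is \textbf{almost periodic} if
$\{f\circ T_g:g\in\Gamma\}$ is precompact in $L^2(\mu)$. The action is
\textbf{weakly mixing} if every almost periodic function is constant.
Lemmas~\ref{l:atoms} and \ref{l:traps} are stated for every $\Gamma$,
as they are used again in Section~\ref{S:5}.

\begin{lemma}\label{l:atoms}
Suppose that $T$ preserves $\mu$ and $\tau(T)>0$. Then the sets with
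almost periodic indicator function form a finite algebra modulo null
sets, and each $T_g^{-1}$ permutes its atoms. If $\Gamma_0$ is
$p\mathbb N$ or a finite-index subgroup, and $\Gamma_0$ fixes every
atom, then it is weakly mixing on every atom.
\end{lemma}

\begin{proof}
The almost periodic functions form a closed subspace of $L^2(\mu)$. It
is invariant under the action and under composition with Lipschitz
maps of $\mathbb C$. So the sets in question form an algebra
$\mathcal K$ with $T_g^{-1}\mathcal K\subset\mathcal K$. If $f$ is
real and almost periodic, then $\{f>t\}\in\mathcal K$, because its
indicator is the limit of $\min\{1,k(f-t)_+\}$ as $k\to\infty$.

Let $A\in\mathcal K$ have positive measure. Choose distinct $g_k$,
increasing if $\Gamma=\mathbb N$, for which $1_A\circ T_{g_k}$
converges. For $l>k$ write $g_l=hg_k$ with $h\in\Gamma$. Then
\[\mu(A\,\triangle\,T_h^{-1}A)
=\mu(T_{g_k}^{-1}A\,\triangle\,T_{g_l}^{-1}A).\]
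Fixing a large $k$ and letting $l$ vary, we see that
$\liminf_{h\to\infty}\mu(A\setminus T_h^{-1}A)=0$. So $A$ is a trap,
and $\mu(A)\ge\tau(T)$. Hence $\mathcal K$ is finite. Each $T_g^{-1}$
is an injective endomorphism of $\mathcal K$, so it permutes the atoms.

Finally, let $f$ be almost periodic for $\Gamma_0$ on an atom, and
extend it by zero. Since $\Gamma$ is a finite union of sets
$\Gamma_0b$, the extension is almost periodic for $\Gamma$. It is
therefore $\mathcal K$-measurable, and $f$ is constant.
\end{proof}

The next lemma is a short form of \cite[Lemma 4.3]{JKLSS}.

\begin{lemma}\label{l:square}
A weakly mixing, probability-preserving transformation $T$ with
$\tau(T)>0$ is lightly mixing.
\end{lemma}

\begin{proof}
Write $\tau=\tau(T)$, and suppose that $\tau<1$. Then
$\tau<\sqrt\tau$, so there is a trap $E$ with $\mu(E)^2<\tau$. Let $A$
be a witness. As $T$ has no nonconstant eigenfunction,
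$\mu(B\cap T^{-m}B)\to\mu(B)^2$ along a set of density one for each
$B$ \cite[Theorem 2.36]{EW}. So there is an $m$ with
\[\mu(A\cap T^{-m}A)>0\quad\text{and}\quad\mu(E\cap T^{-m}E)<\tau.\]
But $A\subset T^{-n}E$ implies
$A\cap T^{-m}A\subset T^{-n}(E\cap T^{-m}E)$. Thus $E\cap T^{-m}E$ is
a trap, which is a contradiction. So $\tau=1$, and
Lemma~\ref{l:liminf} applies.
\end{proof}

\begin{lemma}\label{l:traps}
Suppose that the restriction of $T$ to an absorbing set $C$ is
virtually lightly mixing, with pieces $X_1,\dots,X_r$. Then a set is a
trap if and only if it contains one of the pieces.
\end{lemma}

\begin{proof}
Each piece is a trap, since $X_i\subset T_h^{-1}X_i$ for all
$h\in\Gamma_0$. Conversely, suppose that $\mu(A)>0$ and
$A\subset T_g^{-1}E$ for all $g$ in an infinite set $\Lambda$.

After shrinking $A$ and $\Lambda$, we may assume that
$\Lambda\subset\Gamma_0b$ and $A\subset T_b^{-1}C$ for some
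$b\in\Gamma$. For a group, $C=X$ and we choose any coset that contains
infinitely many elements of $\Lambda$. For $\Gamma=\mathbb N$, we first
shrink $A$ so that $A\subset T^{-a}C$ for some $a$. We then choose
$b\ge a$ in a residue class modulo $p$ that contains infinitely many
elements of $\Lambda$. Shrinking $A$ once more, we may assume that
$A\subset T_b^{-1}X_i$ for one $i$.

The image of $\mu|_A$ under $T_b$ is a nonzero measure, absolutely
continuous with respect to $\mu|_{X_i}$. Let $A'\subset X_i$ be the
set where its density is positive. If $h\in\Gamma_0$ and
$hb\in\Lambda$, then
\[\mu\bigl(A\cap T_b^{-1}T_h^{-1}(X\setminus E)\bigr)=0,\]
and so $A'\subset T_h^{-1}(E\cap X_i)$. Thus $E\cap X_i$ is a trap for
the lightly mixing action of $\Gamma_0$ on $X_i$. By
Lemma~\ref{l:liminf}, $E\supset X_i$.
\end{proof}

\begin{theorem}\label{t:main}
For a nonsingular transformation $T$ the following are equivalent.
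\begin{enumerate}
\item $T$ is measurably sensitive.
\item Every Cantor model of $T$ is strongly sensitive.
\item $\tau(T)>0$.
\item The restriction of $T$ to some absorbing set $C$ is virtually
lightly mixing.
\end{enumerate}
In this case the pieces $X_1,\dots,X_r$ of $C$ are exactly the minimal
traps. In particular, they are unique, and
$\tau(T)=\min_i\mu(X_i)$.
\end{theorem}

\begin{proof}
The first three conditions are equivalent by
Theorem~\ref{t:criterion}. By Lemma~\ref{l:traps}, (4) implies (3) and
the last assertions.

Assume (3). Proposition~\ref{p:core} gives an absorbing set $C$ with
an invariant probability measure $\nu$ equivalent to $\mu|_C$. Traps
of $(C,\nu,T)$ are traps of $(X,\mu,T)$, so this system has $\tau>0$.
By Lemma~\ref{l:atoms}, it permutes finitely many sets
$X_1,\dots,X_r$ that partition $C$. If $p$ is the order of the
permutation, then $T^p$ is weakly mixing on each $X_i$. A trap for
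$T^p$ on $X_i$ is again a trap for $T$, so $T^p$ has $\tau>0$ on
$X_i$. By Lemma~\ref{l:square} it is lightly mixing there.
\end{proof}

The set $C$ can be a proper subset of $X$, as it is in the
non-conservative example of \cite[Section 5]{JKLSS}. Under the usual
hypotheses this does not happen.

\begin{corollary}
A nonsingular transformation that is conservative or invertible is
measurably sensitive if and only if it is virtually lightly mixing. In
particular, no type \textup{III} transformation is measurably
sensitive.
\end{corollary}

\begin{proof}
Let $C$ and $\nu$ be as above. It suffices to show that $T^{-1}C=C$,
since then $C=X$. The set $T^{-1}C\setminus C$ is wandering, so it is
null if $T$ is conservative. If $T$ is invertible, then $\nu(TC)=1$.
So $C\subset TC$, and hence $T^{-1}C\subset C$. A type III
transformation is conservative and has no equivalent invariant
measure.
\end{proof}

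\begin{corollary}
A transformation that preserves an infinite $\sigma$-finite measure
equivalent to $\mu$ is not measurably sensitive, whether or not it is
ergodic.
\end{corollary}

\begin{proof}
Suppose that $T$ satisfies (4) and preserves a $\sigma$-finite measure
$m$ equivalent to $\mu$. Choose $B\subset C$ with $m(B)<\infty$ that
meets every piece in positive measure. The system $(C,\nu,T)$ has
finitely many ergodic components, namely the cycles of pieces, and
almost every orbit enters one of them. By the ergodic theorem there is
a $c>0$ such that $\frac1N\sum_{n<N}1_B\circ T^n$ has limit at least
$c$ almost everywhere on $X$. Fatou's lemma gives
$c\,m(X)\le m(B)<\infty$.
\end{proof}

\section{Group Actions}\label{S:5}

Let $G$ be a countably infinite group. By Theorem~\ref{t:criterion}
and Proposition~\ref{p:core}, every measurably sensitive action of $G$
preserves an equivalent probability measure. By Lemma~\ref{l:traps}
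and Proposition~\ref{p:suff}, every virtually lightly mixing action is
measurably sensitive. We say that \textbf{the classification holds}
for $G$ if, conversely, every measurably sensitive action of $G$ is
virtually lightly mixing.

The only step of Section~\ref{S:4} that needs commutativity is
Lemma~\ref{l:square}, and much less is enough. The \textbf{FC-center}
of $G$ is the normal subgroup of elements with finite conjugacy class.
We use the following standard fact \cite[Chapter 2]{KL}. If a unitary
representation $\pi$ has no nonzero vector with precompact orbit, then
for any vectors $\xi_1,\xi_2$ and any $\varepsilon>0$ there is a group
element $z$ with $|\langle\pi(z)\xi_i,\xi_i\rangle|<\varepsilon$ for
$i=1,2$.

\begin{theorem}\label{t:fc}
The classification holds for every countable group with infinite
FC-center.
\end{theorem}

\begin{proof}
Let $T$ be a measurably sensitive action of $G$, and let $Z$ be the
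FC-center. We may assume that $\mu$ is invariant. Traps for $Z$ are
traps for $G$, so Lemma~\ref{l:atoms} applies to the action of $Z$.
Let $X_1,\dots,X_r$ be the resulting atoms. As $Z$ is normal, $G$
preserves the space of $Z$-almost periodic functions, and so permutes
the atoms. Let $G_0$ be the kernel of this permutation action. Then
$Z_0=Z\cap G_0$ is normal in $G$ and has finite index in $Z$. It is
weakly mixing on each atom by Lemma~\ref{l:atoms}.

Fix an atom, with normalized measure $\nu$, and let $\tau_0>0$ be the
value of $\tau$ for the action of $G_0$ on it. We must show that
$\tau_0=1$. If not, there are a set $E$ with $\nu(E)^2<\tau_0$, a set
$A$ with $\nu(A)>0$, and distinct $g_k\in G_0$ with
$A\subset T_{g_k}^{-1}E$. By a diagonal argument, we may assume that
for each $z\in Z_0$ the sequence $g_kzg_k^{-1}$ is eventually equal to
some $\alpha(z)$. The map $\alpha$ is an injective homomorphism, and it
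sends each of the finite $G$-conjugacy classes in $Z_0$ into itself.
So it is an automorphism of $Z_0$.

Both $z\mapsto T_z$ and $z\mapsto T_{\alpha(z)}$ are therefore weakly
mixing actions of $Z_0$. Apply the fact above to the direct sum of
their representations on functions of mean zero, with
$\xi_1=(1_A-\nu(A),0)$ and $\xi_2=(0,1_E-\nu(E))$. We obtain a
$z\in Z_0$ with
\[\nu(A\cap T_z^{-1}A)>0\quad\text{and}\quad
\nu(E\cap T_{\alpha(z)}^{-1}E)<\tau_0.\]
For large $k$ we have $T_{g_k}T_z=T_{\alpha(z)}T_{g_k}$, and hence
\[A\cap T_z^{-1}A\subset T_{g_k}^{-1}
\bigl(E\cap T_{\alpha(z)}^{-1}E\bigr).\]
So $E\cap T_{\alpha(z)}^{-1}E$ is a trap of measure less than
$\tau_0$, which is a contradiction.
\end{proof}

Some hypothesis on the group is necessary. A subgroup $H$ of $G$ is
\textbf{almost malnormal} if $H\cap gHg^{-1}$ is finite for every
$g\notin H$.

\begin{theorem}\label{t:counter}
Suppose that $G$ has an infinite almost malnormal subgroup $H$ of
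infinite index. Let $\mu$ be the fair product measure on
$X=\{0,1\}^{G/H}$, and let $(T_gx)(c)=x(g^{-1}c)$. Then $\tau(T)=1/2$,
and $T$ is measurably sensitive but not virtually lightly mixing.
\end{theorem}

\begin{proof}
For $c\in G/H$ and $s\in\{0,1\}$ put $[c,s]=\{x:x(c)=s\}$. This set is
invariant under the infinite stabilizer of $c$, so it is a trap.

Let $E$ be any trap, with $\mu(A)>0$ and $A\subset T_{g_k}^{-1}E$ for
distinct $g_k$. Passing to a subsequence, we may assume that for each
$c\in G/H$ the sequence $g_kc$ either is eventually constant or leaves
every finite set. The first case occurs for at most one $c$. Otherwise
infinitely many elements $g_l^{-1}g_k$ would fix the same two points
of $G/H$, contrary to almost malnormality.

If the first case never occurs, then
\[\mu(P\cap T_{g_k}^{-1}Q)\to\mu(P)\mu(Q).\]
If instead $g_kc=c'$ for all large $k$, then
\[\mu(P\cap T_{g_k}^{-1}Q)\to
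2\sum_{s=0}^1\mu(P\cap[c,s])\,\mu(Q\cap[c',s]).\]
For cylinder sets $P$ and $Q$ these hold with equality for large $k$,
since $P$ and $T_{g_k}^{-1}Q$ then depend on sets of coordinates that
are disjoint, or meet at most in $c$, respectively. They extend to all
measurable $P$ and $Q$ by approximation. Take $P=A$ and
$Q=X\setminus E$, so that the limit is $0$. The first formula gives
$E=X$. In the second, $\mu(A\cap[c,s])>0$ for some $s$, and so
$E\supset[c',s]$. Hence $\tau(T)=1/2$, and $T$ is measurably sensitive
by Proposition~\ref{p:suff}.

The sets $[c,0]$ have measure $\tau(T)$, so they are minimal traps.
Two of them, for distinct $c$, meet in measure $1/4$. By
Lemma~\ref{l:traps}, distinct minimal traps of a virtually lightly
mixing action are disjoint.
\end{proof}

Theorem~\ref{t:counter} applies to the free group on $a,b$, with
$H=\langle a\rangle$. It also applies to the polycyclic group
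$\mathbb Z^2\rtimes_M\mathbb Z$, with $M\in SL_2(\mathbb Z)$
hyperbolic and $H=\mathbb Z$, since no nonzero power of $M$ fixes a
nonzero vector. Together the two theorems give an exact dividing line
among solvable and linear groups, for the hereditary form of the
question.

\begin{corollary}
Let $G$ be a finitely generated group that is solvable or linear. The
classification holds for every infinite quotient of every subgroup of
$G$ if and only if $G$ is virtually nilpotent.
\end{corollary}

\begin{proof}
If $G$ is virtually nilpotent, then every such quotient has a
finite-index subgroup that is infinite, finitely generated and
nilpotent. The center of this subgroup is infinite and lies in the
FC-center of the quotient, so Theorem~\ref{t:fc} applies.

Suppose that $G$ is not virtually nilpotent. A finitely generated
linear group contains a free group of rank two or is virtually
solvable \cite{Tits}, so we may assume that $G$ is solvable. By a
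theorem of Groves \cite[Theorem 1.6 and Section 5]{Breuillard}, some
finite-index subgroup of $G$ has a quotient $L$ that is not virtually
nilpotent and consists of maps $x\mapsto ax+b$ of a field. The linear
parts $a$ form a finitely generated abelian group, which is infinite
because $L$ is not virtually abelian. So some $t\in L$ has a linear
part of infinite order.

Let $H$ be the stabilizer in $L$ of the fixed point $x_0$ of $t$. It
is infinite. It is almost malnormal, since only the identity fixes two
points. As $L$ is not abelian, it moves $x_0$ to some $x_1\ne x_0$.
The points $t^nx_1$ are distinct, so $H$ has infinite index. By
Theorem~\ref{t:counter}, the classification fails for $L$.
\end{proof}

We have not determined whether the classification fails for every
infinite group with finite FC-center. For all such groups,
Theorem~\ref{t:criterion} still characterizes the measurably sensitive
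actions.

\end{document}
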